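\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Thin subgroups commensurable with the figure-eight knot group in prescribed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\C{{\bf C}}
\def\HH{{\bf H}}
\def\OO{{\cal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Every lattice in $\SL(n,\R)$ is defined by $m\times m$ matrices over a division algebra. We show that whenever $m\geq5$ the lattice, uniform or not, contains a thin subgroup commensurable with the figure-eight knot group. We prove a similar result for arithmetic hyperbolic lattices of simplest type in all dimensions $k\ge 3$. We also embed the figure-eight knot group itself as a thin subgroup of cocompact lattices in $\SL(4,\R)$.
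\end{abstract}

\section{Introduction.}

A subgroup of a lattice $\Lambda<\SL(n,\R)$ is \emph{thin} if it is Zariski dense and has infinite index in $\Lambda$ (see \cite{Sa}). Free thin subgroups are plentiful, but freely indecomposable ones are hard to find, especially if $\Lambda$ is given in advance. Ballas and Long \cite{BL1} showed that for each real quadratic field $L$, a finite index subgroup of the figure-eight knot group $\Gamma$ is thin in some non-uniform lattice $\SU(J,\OO_L,\tau)<\SL(4,\R)$. There the form $J$ is an output of the construction. In this paper we start from the lattice.

We first recall the list of lattices. Let $F\subset\R$ be a totally real number field, and call its real places other than the inclusion the \emph{compact places}. A quadratic extension $L\subset\R$ of $F$ is \emph{admissible} if every compact place becomes complex in $L$. When $F=\Q$ this just says that $L$ is real quadratic. The following combines Margulis' arithmeticity theorem with the classification of forms of $\SL_n$; see \cite[Ch.~18]{Wi} and \cite[\S2.3]{PR}.

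\begin{theorem}\label{lattice}
Let $\Lambda$ be a lattice in $\SL(n,\R)$, $n\geq3$. There are fields $F\subset L\subset\R$, a central division algebra $D$ of degree $d$ over $L$ with $D\otimes_L\R\cong M(d,\R)$, a right $D$-module $V=D^m$ with $n=md$, and an $F$-group ${\bf G}$ of one of two types:
\begin{itemize}
\item[\rm I.] $L=F=\Q$ and ${\bf G}=\SL(V)$;
\item[\rm II.] $L/F$ is admissible, $\tau$ is an involution of $D$ inducing the nontrivial automorphism of $L/F$, and ${\bf G}=\SU(V,h)$ for a nondegenerate Hermitian form $h$ whose unitary group is compact at the compact places;
\end{itemize}
such that, for a suitable identification ${\bf G}(\R)\cong\SL(n,\R)$, the group $\Lambda$ is commensurable with the stabilizer in ${\bf G}(F)$ of any $\Z$-lattice in $V$. Conversely, all such stabilizers are lattices, and they are cocompact if $F\neq\Q$.
\end{theorem}

We call $m$ the \emph{size} of $\Lambda$ and $F$ its \emph{field}. When $D=L$ we obtain $\SL(n,\Z)$ and the groups
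$$\SU(J,\OO_L,\tau)=\{g\in\SL(n,\OO_L)\mid \tau(g)^TJg=J\},$$
where $J$ is a Hermitian matrix which is definite at the compact places. These have size $n$. Our main result is:

\begin{theorem}\label{main}
Let $\Gamma$ be the figure-eight knot group.
\begin{enumerate}
\item Every lattice in $\SL(n,\R)$ of size at least $5$ contains a thin subgroup isomorphic to a finite index subgroup of $\Gamma$.
\item For every admissible $L/F$, the group $\Gamma$ itself embeds as a thin subgroup of a lattice $\SU(J,\OO_L,\tau)<\SL(4,\R)$.
\item There is a finite index subgroup of $\Gamma$ which, for every admissible $L/F$, embeds as a thin subgroup of infinitely many pairwise incommensurable lattices $\SU(J,\OO_L,\tau)<\SL(4,\R)$.
\end{enumerate}
\end{theorem}

For $F=\Q$, parts 2 and 3 each strengthen the theorem of \cite{BL1}. For $F\neq\Q$ their lattices are cocompact, although $\Gamma$ is the group of a cusped manifold. Since the $\Q$-rank is less than the size, and non-uniform lattices have size at least $2$, part 1 gives:

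\begin{corollary}
Each of the following lattices in $\SL(n,\R)$, $n\geq5$, contains a thin subgroup commensurable with $\Gamma$: the group $\SL(n,\Z)$; every $\SU(J,\OO_L,\tau)$; every lattice of $\Q$-rank at least $4$; and, if $n$ is prime, every non-uniform lattice.
\end{corollary}

The method is not confined to three dimensions. A lattice in ${\rm Isom}(\HH^k)$ is \emph{of simplest type over $F$} if it is commensurable with ${\rm O}(q,\OO_F)$ for a quadratic form $q$ over $F$ of signature $(k,1)$ which is definite at the compact places.

\begin{theorem}\label{hyperbolic}
Let $\Delta<{\rm Isom}(\HH^k)$, $k\geq3$, be of simplest type over $F$. Every lattice in $\SL(n,\R)$ with field $F$ and size at least $k+2$ contains a thin subgroup isomorphic to a finite index subgroup of $\Delta$.
\end{theorem}

For example, every non-cocompact arithmetic lattice in ${\rm Isom}(\HH^k)$, $k\ge3$, is virtually a thin subgroup of $\SL(n,\Z)$ for all $n\geq k+2$. In both theorems it suffices to produce faithful Zariski dense representations. Infinite index is then automatic, because lattices in $\SL(n,\R)$, $n\ge3$, have property (T) and hyperbolic lattices do not. We do not settle the general lattice of size at most $4$; in particular, we cannot prescribe $J$ when $n=4$.

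The closest earlier results are as follows. Using bending, Ballas and Long \cite{BL2} made each lattice of simplest type virtually thin in infinitely many lattices of $\SL(k+1,\R)$; see also \cite{Ba}. Those lattices depend on the hyperbolic one, and are non-uniform when it is. Audibert, Douba, Lee and Marquis \cite{ADLM} showed that irreducible right-angled Coxeter groups of rank $N\geq3$ are virtually thin in $\SL(n,\Z)$ for $n\geq N$. This covers certain hyperbolic manifolds of dimension at most $8$. They also found a closed $3$-manifold that works for all $n\geq4$ and a cusped $4$-manifold that works for all $n\geq5$. D.~H.~Lee \cite{Le} found infinitely many thin copies of one closed hyperbolic $3$-manifold group in $\SL(4,\Z)$. For surface groups much more is known: Audibert \cite{Au1,Au2} treats many lattices, including all non-uniform ones when $n$ is an odd prime, and Luo and Yu \cite{LY} find surface subgroups in every uniform lattice of $\PSL(n,\R)$, $n\geq4$. To our knowledge, Theorems \ref{main} and \ref{hyperbolic} are not covered by any of this work.

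Several ingredients are borrowed. Our representations are a form of Johnson--Millson bending \cite{JM}; twisting a double by a large centralizing element is also the mechanism of \cite{LY}. The proof of faithfulness is a matrix-valued version of the Tits--Vinberg argument \cite{V1}. Choosing the entries of a Cartan matrix so that its Galois conjugates are definite is an idea of Agol and Douba \cite{Do}. The deformations of Coxeter polyhedra that we use are of the kind studied by Benoist \cite{Be}, and deformations of $\PSL(2,\OO_3)$ into $\SL(4,\R)$ are studied in \cite{PT}. Here $\OO_3$ is the ring of integers of $\Q(\sqrt{-3})$.

In \S\ref{construction} we construct a representation $\rho$ into a prescribed lattice. We prove that it is faithful in \S\ref{faithful} and Zariski dense in \S\ref{zariski}, which gives Theorem \ref{main}(1) and Theorem \ref{hyperbolic}. Dimension four is treated in \S\ref{four}. The Cartan matrices are collected in Appendix \ref{matrices}.

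\section{Constructing $\rho$.}\label{construction}

Throughout \S\S\ref{construction}--\ref{zariski}, $\Lambda$ is a lattice described by the data of Theorem \ref{lattice}.

\subsection{Mirrored groups.}

The model for the following definition is a hyperbolic orbifold whose totally geodesic boundary has been made into a mirror. A \emph{mirrored group of rank} $l\geq4$ consists of a group $W_0<\SL^\pm(l,L)$ preserving a $\Z$-lattice $M_0\subset L^l$, a vector $p\in M_0$, and a linear form $\pi$ on $L^l$ with $\pi(p)=1$. Writing $C$ for the subgroup of $W_0$ fixing both $p$ and $\pi$, we require:
\begin{itemize}
\item[(M1)] $\pi(\gamma p)\leq-1$ for all $\gamma\in W_0\setminus C$.
\item[(M2)] The identity component $G_0$ of the real Zariski closure of $W_0$ is either $\SL(l,\R)$ or $\SO(q)^\circ$, where $q$ is a $W_0$-invariant form of signature $(l-1,1)$ with $\pi=q(p,\cdot)$.
\item[(M3)] In type II, $W_0$ preserves a nondegenerate Hermitian form $h_0$ on $L^l$ which is positive definite at the compact places, and $\ker\pi=p^\perp$.
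\end{itemize}
Let $X=W_0/C$, and for $x=\gamma C$ put $p_x=\gamma p$ and $\pi_x=\pi\gamma^{-1}$. By (M1),
\begin{equation}\label{separated}
\pi_x(p_x)=1,\qquad \pi_x(p_{x'})\leq-1\quad(x\neq x').
\end{equation}
Thus $X$ is identified with the orbit $W_0p$, which is infinite by (M2). Define
$$W=W_0*_C(C\times\Z/2).$$
Comparing presentations shows that $W=K\rtimes W_0$, where $K$ is the free product of groups of order two indexed by $X$, and $W_0$ permutes the factors.

\begin{proposition}\label{engine}
If $m\geq l+1$, then $\Lambda$ contains a Zariski dense subgroup isomorphic to a finite index subgroup of $W$.
\end{proposition}

The proof is completed in \S\ref{zariski}. We first give the two examples to which it will be applied.

\begin{lemma}\label{hypdata}
Let $\Delta<{\rm Isom}(\HH^k)$, $k\geq3$, be of simplest type over $F$. There is a mirrored group of rank $k+1$ with $W$ commensurable with $\Delta$.
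\end{lemma}

\begin{proof}
After diagonalizing and rescaling, $q=\diag(1,c_2,\dots,c_{k+1})$ is positive definite at the compact places. Let $p=e_1$ and $\pi=q(p,\cdot)$, and let $s$ be the reflection in the hyperplane $\Pi=p^\perp$. Let $\Delta(3)$ be the level $3$ congruence subgroup of the group of elements of ${\rm O}(q,\OO_F)$ preserving $\HH^k$. It is normalized by $s$; put $\Delta'=\langle\Delta(3),s\rangle$.

We use Millson's argument \cite{Mi}. For $\gamma\in\Delta(3)$, the integer $c=q(p,\gamma p)$ is congruent to $1$ modulo $3$, and lies in $[-1,1]$ at the compact places. If $c\neq1$, taking the norm of $c-1$ gives $|c-1|\geq3$. Hence $|c|\geq1$ in every case, so distinct $\Delta'$-translates of $\Pi$ are disjoint in $\HH^k$.

Let $Y$ be the component of the complement of these translates which is adjacent to $\Pi$ and has $p$ as an outward normal. Let $W_0$ be its stabilizer in $\Delta'$. The reflections in the translates of $\Pi$ generate a normal subgroup $K$ which acts simply transitively on the components, and $K$ is the free product of the groups generated by the reflections in the walls of $Y$. So $\Delta'=K\rtimes W_0$. If $\delta\Pi$ is a wall of $Y$, then $\delta$ or $\delta s$ preserves $Y$. Thus $W_0$ is transitive on the walls of $Y$, and $\Delta'\cong W$.

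The outward unit normals to $Y$ are the vectors $\gamma p$, $\gamma\in W_0$, and (M1) holds because the walls are disjoint. The group $C$ is a lattice in ${\rm Isom}(\Pi)$, and $W_0$ does not preserve $\Pi$, since $\Delta'$ does not. By Borel density, the Lie algebra of $G_0$ contains two distinct conjugates of the maximal subalgebra $\mathfrak{so}(k-1,1)$ of $\mathfrak{so}(k,1)$. This gives (M2). Finally, take $M_0=\OO_L^{k+1}$ and let $h_0$ be the Hermitian extension of $q$.
\end{proof}

If $F\neq\Q$, Lemma \ref{hypdata} only gives cocompact groups, so for $\Gamma$ we need a non-hyperbolic example. Let $A$ be an invertible real $4\times4$ matrix with $A_{ii}=2$ and, for $i\neq j$,
$$A_{ij}\leq0,\qquad A_{ij}=0\iff A_{ji}=0,\qquad A_{ij}A_{ji}=4\cos^2(\pi/m_{ij})$$
with integers $m_{ij}\geq2$. Let $v_1,\dots,v_4$ be the standard basis. Define linear forms by $\alpha_i(v_j)=A_{ij}$ and reflections by $s_i(\xi)=\xi-\alpha_i(\xi)v_i$.

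\begin{theorem}[Vinberg \cite{V1} for (a), (b); {\cite[Theorem 1.1]{ADLM}} for (c)]\label{vinberg}
\
\begin{itemize}
\item[\rm(a)] The $s_i$ generate a copy of the Coxeter group with exponents $m_{ij}$.
\item[\rm(b)] If $\alpha_j(\xi)\geq0$ for all $j$, and $s_i\gamma$ has greater word length than $\gamma$, then $\alpha_i(\gamma\xi)\geq0$.
\item[\rm(c)] If the Coxeter group is irreducible and not virtually abelian, and $A_{12}A_{23}A_{31}\neq A_{13}A_{32}A_{21}$, then its Zariski closure is $\SL^\pm(4,\R)$.
\end{itemize}
\end{theorem}

In (c), invertibility of $A$ makes the representation irreducible, and the inequality rules out an invariant symmetric form; these are the hypotheses in \cite{ADLM}. Note also that if $A$ has entries in $\OO_L$ and $J=\diag(c_1,\dots,c_4)A$ is Hermitian for some positive integers $c_i$, then the $s_i$ preserve $J$ and $\OO_L^4$.

For admissible $L/F$, let ${\cal U}$ be the group of positive units $y$ of $L$ with $y\tau(y)=1$. Let $\phi_1,\dots,\phi_e:L\to\C$ be embeddings, one over each compact place. They map ${\cal U}$ into the unit circle $S^1$.

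\begin{lemma}\label{units}
The group ${\cal U}$ is infinite cyclic, and $(\phi_1,\dots,\phi_e)$ maps each coset of each nontrivial subgroup of ${\cal U}$ onto a dense subset of $(S^1)^e$.
\end{lemma}

\begin{proof}
The unit groups of $L$ and $F$ have ranks $e+1$ and $e$, which gives the first claim. Let $1\neq y\in{\cal U}$ and suppose that $\prod_i\phi_i(y)^{n_i}=1$. Apply an automorphism $\psi$ of $\overline\Q$ for which $\psi\phi_j$ is the inclusion of $L$. For $i\neq j$ the embedding $\psi\phi_i$ lies over a compact place, so taking absolute values gives $y^{n_j}=1$. Thus all $n_j$ vanish, and Kronecker's theorem applies.
\end{proof}

\begin{lemma}\label{prismdata}
For every admissible $L/F$ there is a mirrored group of rank $4$ with $W$ commensurable with $\Gamma$.
\end{lemma}

\begin{proof}
By Lemma \ref{units}, choose $y,z\in{\cal U}$ with $z\neq1$ and $|2+2z+y|<1$ at all compact places. Let $W_0=\langle s_1,\dots,s_4\rangle$ be the reflection group of the matrix $A(y,z)$ in Appendix \ref{matrices}. It preserves the Hermitian form $h_0=\diag(2,2,1,2)A(y,z)$. The principal submatrix of $h_0$ on the indices $\{1,3,4\}$ is rational and positive definite, and $\det h_0$ is positive at the compact places by (\ref{detA}). So $h_0$ is positive definite there.

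Let $\pi$ be the fourth coordinate, and define $p$ by $\alpha_1(p)=\alpha_2(p)=\alpha_3(p)=0$ and $\pi(p)=1$. Then $\ker\pi=p^\perp$, which gives (M3). For $M_0$ take a rational multiple of $\OO_L^4$ containing $p$. The group $W_0$ contains the hyperbolic triangle group $\langle s_1,s_2,s_3\rangle$, so (M2) follows from Theorem \ref{vinberg}(c).

The reflections $s_1,s_2,s_3$ fix $p$ and $\pi$, and $\alpha_4(p)>2$ by (\ref{alphap}). Suppose that $\gamma\notin\langle s_1,s_2,s_3\rangle$, and apply a reduced word for $\gamma$ to $p$ one letter at a time. The first occurrence of $s_4$ lowers the value of $\pi$ to $1-\alpha_4(p)<-1$. By Theorem \ref{vinberg}(b), no later letter increases it. Hence $C=\langle s_1,s_2,s_3\rangle$ and (M1) holds.

It follows that $W$ is the Coxeter group obtained from $W_0$ by adding a generator $s_5$ that commutes with $s_1,s_2,s_3$, with $m_{45}=\infty$. This is commensurable with $\Gamma$ by Lemma \ref{commensurable}.
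\end{proof}

\subsection{Splitting the form.}

From now on we fix a mirrored group of rank $l\leq m-1$.

In type II, diagonalize $h$ and let $c$ be its first entry. Replacing $h$ by $c^{-1}h$, and $\tau$ by $a\mapsto c^{-1}\tau(a)c$, does not change ${\bf G}$. After this change, at each compact place $\tau$ is conjugate transposition on $M(d,\C)$, in a suitable basis, and $h$ is positive definite.

We use Landherr's theorem \cite[Ch.~10, \S6]{Sc}: nondegenerate Hermitian forms over $(D,\tau)$ are classified by their rank, their signatures at the real places of $F$ that become complex in $L$, and their determinant. The determinant is the reduced norm of a Gram matrix, taken in $F^*/N_{L/F}(L^*)$.

\begin{lemma}\label{split}
In type II, $(V,h)$ is isometric to an orthogonal sum $(L^l\otimes_LD,h_0)\perp V_1$.
\end{lemma}

\begin{proof}
Let $\delta\in F^*$ represent $\det h/(\det h_0)^d$. It is positive at the compact places. By Landherr's theorem it suffices to find $c=\tau(c)\in D^*$, positive definite at the compact places, with $\Nrd(c)\in\delta N_{L/F}(L^*)$. We can then take $V_1=\langle c,1,\dots,1\rangle$.

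Let $S$ be the set of places of $F$ at which $\delta$ is not a local norm from $L$. It consists of an even number of finite places, none split in $L$. If $S$ is empty, take $c=1$ and apply the Hasse norm theorem. Otherwise, at each $v\in S$ the algebra $D$ splits and $\tau$ is adjoint to a diagonal Hermitian form. So $D\otimes_FF_v$ has a $\tau$-fixed element with $d$ distinct eigenvalues in $F_v$. By weak approximation there is $\theta=\tau(\theta)\in D$ whose reduced characteristic polynomial has $d$ distinct roots in $F_v$ for all $v\in S$. Then $L'=L(\theta)$ is a maximal subfield of $D$, the field $F'=F(\theta)$ has degree $d$ over $F$, and each $v\in S$ splits completely in $F'$.

Choose one place of $F'$ above each $v\in S$. These places do not split in $L'$ and are even in number. By class field theory, some $c\in F'^*$ fails to be a local norm from $L'$ at exactly these places. Then $\Nrd(c)=N_{F'/F}(c)$ fails to be a local norm from $L$ exactly at $S$, so $\Nrd(c)/\delta$ is a global norm. At a compact place $\theta$ is a Hermitian matrix, so the places of $F'$ above it are real, and they become complex in $L'$. As $c$ is a local norm at each of them, $c$ is positive definite.
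\end{proof}

In both types we may therefore write $V=(L^l\otimes D)\oplus V_1$ with $V_1\neq0$. Let $W_0$ act on $V$ through the first summand. Split $V_1=V_1'\oplus V_1''$, orthogonally in type II, with $V_1'$ of rank one. Let $s$ be the involution which is $-1$ on $V_1'$ and $1$ on the other two summands. Choose a $\Z$-lattice $M\subset V$ which is a direct sum of lattices in the three summands, the first being spanned by the products of $M_0$ with a lattice in $D$. Then $W_0$ and $s$ preserve $M$, and they preserve $h$ in type II. Let $\Lambda_M$ be the stabilizer of $M$ in ${\bf G}(F)$. It is commensurable with $\Lambda$.

The group ${\bf G}(\R)$ is the special linear group of the $n$-dimensional real vector space
$$V_\R=V\otimes_D\R^d=(\R^l\otimes\R^d)\oplus E_1,\qquad E_1=V_1\otimes_D\R^d.$$
Put $U=\ker\pi\otimes D$ and $V_2=(p\otimes D)\oplus V_1$. Then $V=U\oplus V_2$, orthogonally in type II. Identifying $p\otimes\R^d$ with $\R^d$, we write
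$$E=V_2\otimes_D\R^d=\R^d\oplus E_1.$$
Let $\Lambda_2$ be the group of elements of $\Lambda_M$ that preserve $V_2$ and fix $U$ pointwise. It is an arithmetic subgroup of $\SL(V_2)$ or of $\SU(V_2,h)$, and the latter group is compact at the compact places. By the theorem of Borel and Harish-Chandra, $\Lambda_2$ is a lattice in $\SL(E)$. On $E$ we have $s=1-2\iota\iota^*$, for linear maps $\iota:\R^d\to E$ and $\iota^*:E\to\R^d$ with $\iota^*\iota=I$.

\subsection{The bending elements.}

Inequalities between vectors or matrices will always be understood entry by entry. For $g_i\in\SL(E)$ we use the decomposition $E=\R^d\oplus E_1$ to write
$$g_i\iota=\begin{pmatrix}a_i\\a_i'\end{pmatrix},\qquad \iota^*g_i^{-1}=\begin{pmatrix}b_i&b_i'\end{pmatrix}.$$
Here $a_i$ and $b_i$ are $d\times d$ matrices, $a_i':\R^d\to E_1$ and $b_i':E_1\to\R^d$.

\begin{lemma}\label{bending}
There are $g_1,\dots,g_r\in\Lambda_2$ such that
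\begin{itemize}
\item[\rm(a)] $b_ia_j\geq I$ and $b_i'a_j'\leq0$ for all $i$ and $j$, including $i=j$;
\item[\rm(b)] the pairs $(a_ib_i',\,a_i'b_i)$ span $\Hom(E_1,\R^d)\oplus\Hom(\R^d,E_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Extend the standard basis of $\R^d$ by a basis of $E_1$ to get a basis $e_1,\dots,e_\nu$ of $E$, where $\nu>d$. Let $e_i^*$ be the dual basis, let $E_{ij}=e_ie_j^*$, and put $\kappa_t=\diag(e^t,1,\dots,1,e^{-t})$. By the Howe--Moore theorem \cite{HM}, $\kappa_t$ is mixing on $\Lambda_2\backslash\SL(E)$. So for nonempty open sets $O,O'\subset\SL(E)$, the set $O\kappa_tO'$ meets $\Lambda_2$ for all large $t$. Hence, given $u,v\in\SL(E)$, there are elements $g(t)=u_t\kappa_tv_t\in\Lambda_2$ with $u_t\to u$ and $v_t\to v$ as $t\to\infty$. They satisfy
\begin{equation}\label{limit}
e^{-t}g(t)\to(ue_1)(e_1^*v),\qquad e^{-t}g(t)^{-1}\to(v^{-1}e_\nu)(e_\nu^*u^{-1}).
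\end{equation}

We choose $v$ first. As $\nu>d$, some $v_0\in\SL(E)$ makes $v_0\iota$ the standard inclusion of $\R^d$ and $\iota^*v_0^{-1}$ the standard projection onto it. Put
$$v=\Bigl(I+\sum_{j=2}^dE_{1j}\Bigr)\Bigl(I-\sum_{i=1}^dE_{i\nu}\Bigr)v_0.$$
Then all $d$ entries of the row $f=e_1^*v\iota$ and of the column $f'=\iota^*v^{-1}e_\nu$ equal $1$.

For $u\in\SL(E)$, let $\lambda_u,\lambda_u'$ be the components of the vector $ue_1$ with respect to $\R^d\oplus E_1$, and let $\mu_u,\mu_u'$ be those of the covector $e_\nu^*u^{-1}$. At $u=I-E_{\nu1}$ we have $\mu_u\lambda_u=1$ and $\mu_u'\lambda_u'=-1$. So this element has a neighborhood $O$ with
$$\mu_{u_1}\lambda_{u_2}>0>\mu'_{u_1}\lambda'_{u_2}\qquad\text{for all }u_1,u_2\in O.$$
Since $O$ is Zariski dense and the adjoint representation is irreducible, there are $u_1,\dots,u_r\in O$ such that the matrices $u_iE_{1\nu}u_i^{-1}$ span $\mathfrak{sl}(E)$. In particular their off-diagonal blocks $(\lambda_{u_i}\mu'_{u_i},\lambda'_{u_i}\mu_{u_i})$ span the space in (b).

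Let $g_i=g(t)$ be the element associated with $(u_i,v)$. By (\ref{limit}), as $t\to\infty$,
\begin{gather*}
e^{-2t}b_ia_j\to(\mu_{u_i}\lambda_{u_j})f'f>0,\qquad e^{-2t}b_i'a_j'\to(\mu'_{u_i}\lambda'_{u_j})f'f<0,\\
e^{-2t}(a_ib_i',\,a_i'b_i)\to d\cdot(\lambda_{u_i}\mu'_{u_i},\,\lambda'_{u_i}\mu_{u_i}).
\end{gather*}
Thus (a) and (b) hold for large $t$.
\end{proof}

\subsection{The representation.}

Since $X$ is infinite, there is a positive integer $N$ such that the vectors $p_x$ lie in at least $r$ residue classes of $M_0/NM_0$. Let $H$ be the kernel of the action of $W_0$ on this finite group. Then $H$ has finite index in $W_0$ and has at least $r$ orbits on $X$. Fix an $H$-invariant surjection $x\mapsto i(x)$ from $X$ to $\{1,\dots,r\}$.

The involution $\sigma_i=g_isg_i^{-1}$ fixes $U$ pointwise and preserves $V_2$, while $C$ preserves $U$ and fixes $V_2$ pointwise. So they commute, and we may define
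$$\sigma_x=\gamma\sigma_{i(x)}\gamma^{-1}\qquad\text{for }x=\gamma C\in X.$$
For $\gamma\in H$ we have $\gamma\sigma_x\gamma^{-1}=\sigma_{\gamma x}$. Sending the generator of $K$ indexed by $x$ to $\sigma_x$, and letting $H$ act as before, therefore defines a representation
$$\rho:K\rtimes H\longrightarrow\GL(V_\R)$$
of a finite index subgroup of $W$. Its image consists of $D$-linear maps of determinant $\pm1$ that preserve $M$, and also $h$ in type II. Hence $\rho$ maps a subgroup of index at most two into $\Lambda_M$, and maps a subgroup of finite index into $\Lambda$.

\section{Positivity considerations: $\rho$ is faithful.}\label{faithful}

On $V_\R$ we have $\sigma_x=1-2w_x\omega_x$, where, with $i=i(x)$,
$$w_x=p_x\otimes a_i+a_i':\R^d\to V_\R,\qquad\omega_x=\pi_x\otimes b_i+b_i':V_\R\to\R^d.$$
If $j=i(x')$, then $\omega_xw_{x'}=\pi_x(p_{x'})b_ia_j+b_i'a_j'$. By $\iota^*\iota=I$, (\ref{separated}) and Lemma \ref{bending}(a),
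\begin{equation}\label{cartan}
\omega_xw_x=I,\qquad\omega_xw_{x'}\leq-I\quad(x\neq x').
\end{equation}
These are the inequalities satisfied by the normals to a family of disjoint walls, with matrices in place of numbers. They are all that ping-pong requires.

\begin{theorem}\label{isfaithful}
The representation $\rho$ is faithful.
\end{theorem}

\begin{proof}
For $x\in X$ put
$$Z_x=\{\xi\in V_\R\mid\omega_x\xi<0\ \text{ and }\ \omega_{x'}\xi+\omega_x\xi\geq0\text{ for all }x'\neq x\}.$$
By (\ref{cartan}), $Z_x$ contains $-w_x\eta$ for any $\eta>0$. On $Z_x$ we have $\omega_{x'}\xi>0$ for every $x'\neq x$, so these sets are pairwise disjoint. Also $\gamma Z_x=Z_{\gamma x}$ for $\gamma\in H$.

We claim that $\sigma_xZ_{x''}\subset Z_x$ whenever $x''\neq x$. Let $\xi\in Z_{x''}$ and put $\eta=\omega_x\xi>0$. Then $\omega_x\sigma_x\xi=-\eta<0$. For $x'\neq x$, (\ref{cartan}) gives
$$\omega_{x'}\sigma_x\xi+\omega_x\sigma_x\xi=\omega_{x'}\xi-2\omega_{x'}w_x\eta-\eta\geq\omega_{x'}\xi+\omega_x\xi.$$
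If $x'=x''$, the right side is nonnegative by the definition of $Z_{x''}$. Otherwise both of its terms are positive. This proves the claim.

Clearly $\rho$ is faithful on $H$. Every other element of $K\rtimes H$ maps to a product $\sigma_{x_1}\cdots\sigma_{x_t}\gamma$ with $t\geq1$, $\gamma\in H$ and $x_j\neq x_{j+1}$. Choose $x\in X$ with $x\neq x_1$ and $\gamma x\neq x_t$. By the claim, the product carries $Z_x$ into the disjoint set $Z_{x_1}$, so it is not the identity.
\end{proof}

\section{Zariski Denseness}\label{zariski}

\begin{theorem}\label{dense}
The Zariski closure ${\cal G}$ of the image of $\rho$ contains $\SL(V_\R)$.
\end{theorem}

\begin{proof}
Since $H$ has finite index in $W_0$, the group ${\cal G}$ contains $G_0$, acting on $\R^l\otimes\R^d$ through the first factor and trivially on $E_1$. In both cases of (M2), for each $x\in X$ some element of $G_0$ carries $(p,\pi)$ to $(p_x,\pi_x)$. It conjugates $\sigma_{i(x)}$ to $\sigma_x$. So ${\cal G}$ contains all the involutions
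$$\sigma_i=1-2w_i\omega_i,\qquad w_i=p\otimes a_i+a_i',\quad\omega_i=\pi\otimes b_i+b_i'.$$

There is a nondegenerate quadratic form $q$ on $\R^l$ with $\pi=q(p,\cdot)$ and $\SO(q)^\circ\subset G_0$; if $G_0=\SL(l,\R)$, any nondegenerate $q$ with $\pi=q(p,\cdot)$ will do. Thus the Lie algebra $\mathfrak g$ of ${\cal G}$ contains $\mathfrak s=\mathfrak{so}(q)$. Write $\mathfrak{gl}(V_\R)=\mathfrak d\oplus\mathfrak m$, where $\mathfrak d$ and $\mathfrak m$ are the diagonal and off-diagonal blocks for the splitting $(\R^l\otimes\R^d)\oplus E_1$.

As an $\mathfrak s$-module, $\mathfrak m$ is a sum of copies of $\R^l$, while $\mathfrak d$ is a sum of copies of $\End(\R^l)$ and of the trivial module. The irreducible constituents of $\End(\C^l)$ have dimensions $1$, $\frac12l(l+1)-1$ and $\frac12l(l-1)$, except that the last splits as $3+3$ when $l=4$. Since $l\geq4$, none has dimension $l$. Hence
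$$\mathfrak g=(\mathfrak g\cap\mathfrak d)\oplus(\mathfrak g\cap\mathfrak m).$$

Choose $T\in\mathfrak s$ with $Tp\neq0$. Then $\pi T=-q(Tp,\cdot)\neq0$ and $\pi(Tp)=0$. The last equation gives $\omega_iTw_i=0$, so
$$\sigma_iT\sigma_i=T-2Tw_i\omega_i-2w_i\omega_iT.$$
The $\mathfrak m$-component of this element of $\mathfrak g$ is
$$-2\,(Tp\otimes a_ib_i'+\pi T\otimes a_i'b_i).$$
By Lemma \ref{bending}(b), $\mathfrak g$ contains $Tp\otimes\Hom(E_1,\R^d)$ and $\pi T\otimes\Hom(\R^d,E_1)$. As $\mathfrak s$ acts irreducibly on $\R^l$ and on its dual, $\mathfrak m\subset\mathfrak g$. Finally, $\mathfrak m$ generates the Lie algebra $\mathfrak{sl}(V_\R)$.
\end{proof}

Passing to a finite index subgroup does not change the identity component of the Zariski closure. So Theorems \ref{isfaithful} and \ref{dense} prove Proposition \ref{engine}.

Theorem \ref{hyperbolic} now follows from Lemma \ref{hypdata}. For lattices of type II, Theorem \ref{main}(1) follows from Lemma \ref{prismdata}. For lattices of type I it is a case of Theorem \ref{hyperbolic}, because $\Gamma$ is of simplest type over $\Q$.

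\section{Lattices in $\SL(4,\R)$.}\label{four}

We now prove parts 2 and 3 of Theorem \ref{main}. Fix an admissible extension $L/F$, and write $\tr y=y+y^{-1}$. Call $y\in{\cal U}$ \emph{good} if $y\neq1$ and $\tr y<-1$ at every compact place. Good units exist by Lemma \ref{units}.

For $c\in\{1,2\}$, let $B_c(y)$ be the matrix in Appendix \ref{matrices}. Let $\Theta_c$ be its Coxeter group, which does not depend on $y$, and let $\Theta_c^+$ be the subgroup of even words. The matrix $J_c(y)=\diag(1,1,1,c)B_c(y)$ is Hermitian. Its principal submatrix on $\{1,2,4\}$ is rational and positive definite, and
\begin{equation}\label{detJ}
\det J_1(y)=1-2\tr y,\qquad\det J_2(y)=-4(1+\tr y).
\end{equation}
If $y$ is good, then $J_c(y)$ is positive definite at the compact places, so $\SU(J_c(y),\OO_L,\tau)$ is a lattice in $\SL(4,\R)$. By Theorem \ref{vinberg}(a) and (c), the group $\Theta_c^+$ embeds in this lattice with Zariski dense image.

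By Lemma \ref{commensurable}, $\Theta_1^+\cong\PSL(2,\OO_3)$ contains $\Gamma$ with finite index. This proves part 2. The same lemma shows that $\Theta_2^+$ is commensurable with $\Gamma$, so part 3 is a consequence of the following.

\begin{lemma}
As $y$ ranges over the good units, the lattices $\SU(J_2(y),\OO_L,\tau)$ fall into infinitely many commensurability classes.
\end{lemma}

\begin{proof}
By Margulis superrigidity, a commensurability class determines the $\Q$-group ${\rm Res}_{F/\Q}\SU(J)$ up to isomorphism. It therefore determines the finite set of rational primes at which this group is not quasi-split. Suppose that a prime $\mathfrak p$ of $F$ is inert in $L$ and that $\det J$ has odd valuation at $\mathfrak p$. Then $\det J$ is not a local norm, so the four-dimensional form $J$ is not hyperbolic over $F_{\mathfrak p}$, and $\SU(J)$ is not quasi-split there. By (\ref{detJ}), it suffices to find infinitely many inert primes $\mathfrak p$, prime to $2$, for each of which some good $y$ makes $v_{\mathfrak p}(1+\tr y)$ odd.

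Let $u$ generate ${\cal U}$, let $\beta$ be its real cube root, and let $\zeta$ be a primitive cube root of unity. If $\beta$ were in $L$ it would be in ${\cal U}$, so $\beta\notin L$. Hence $L(\beta,\zeta)$ has degree $6$ over $L$. It is Galois over $F$, since $\tau(u)=u^{-1}$, and $\tau$ extends to an automorphism $\psi$ with
$$\psi(\zeta)=\zeta^{-1},\qquad\psi(\beta)=\zeta\beta^{-1}.$$
By Chebotarev's theorem, $\psi$ is a Frobenius element for infinitely many primes $\mathfrak p$ of $F$. We may assume that $\mathfrak p$ is unramified over $\Q$ and in $L(\beta,\zeta)$, and has residue characteristic $\ell>3$. Such a prime is inert in $L$, and its norm $N$ satisfies $N\equiv-1\pmod3$. Modulo a suitable prime above $\mathfrak p$,
$$u^{(N+1)/3}=\beta^{N+1}\equiv\zeta.$$
So $y_0=u^{(N+1)/3}$ has order $3$ modulo $\mathfrak p\OO_L$.

For any $y\in{\cal U}$ of order $3$ modulo $\mathfrak p\OO_L$, we have
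$$v_{\mathfrak p}(1+\tr y)=v_{\mathfrak p}\Bigl(\frac{y^3-1}{y(y-1)}\Bigr)=v_{\mathfrak p}(y^3-1).$$
Replacing $y$ by $y^\ell$ raises this valuation by exactly one. So it is odd for one of $y_0$ and $y_0^\ell$. The valuation is unchanged if we multiply that unit by an element of ${\cal U}$ congruent to $1$ modulo a high power of $\mathfrak p$. By Lemma \ref{units}, one of these products is good.
\end{proof}

\appendix
\section{The matrices}\label{matrices}

For positive reals $y,z$ and $c\in\{1,2\}$, put
$$A(y,z)=\begin{pmatrix}2&-1&-1&-1\\-1&2&-z&-y\\-2&-2/z&2&0\\-1&-1/y&0&2\end{pmatrix},\qquad
B_c(y)=\begin{pmatrix}2&-1&-1&-c\\-1&2&-y&0\\-1&-1/y&2&0\\-1&0&0&2\end{pmatrix}.$$
The exponents of $A$ are $m_{12}=m_{14}=m_{24}=3$, $m_{13}=m_{23}=4$ and $m_{34}=2$. Those of $B_c$ are $m_{12}=m_{13}=m_{23}=3$, $m_{14}=c+2$ and $m_{24}=m_{34}=2$.

Write $\tr y=y+y^{-1}$ as before. Expanding along the last row gives $\det B_c=4-2\tr y-3c$. Taking the Schur complement of the lower right $2\times2$ block of $A$ gives
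\begin{equation}\label{detA}
\begin{split}
\det A&=1-(2+2z+y)(2+2z^{-1}+y^{-1})\\
&=-\bigl(8+4\tr z+2\tr y+2\tr(y/z)\bigr).
\end{split}
\end{equation}
The upper left $3\times3$ minor of $A$ is $-2-2\tr z$. By Cramer's rule, the vector $p$ of Lemma \ref{prismdata} satisfies
\begin{equation}\label{alphap}
\alpha_4(p)=\frac{4+2\tr z+\tr y+\tr(y/z)}{1+\tr z}>2.
\end{equation}

\begin{lemma}\label{commensurable}
The Coxeter groups $\Theta_1$, $\Theta_2$ and the five-generator Coxeter group $W$ of Lemma \ref{prismdata} are commensurable with $\Gamma$. Moreover $\Theta_1^+\cong\PSL(2,\OO_3)$, which contains $\Gamma$ with index $12$.
\end{lemma}

\begin{proof}
Set $y=z=1$. The matrices $J_1$, $J_2$ and $h_0=\diag(2,2,1,2)A$ are then rational quadratic forms of signature $(3,1)$, with determinants $-3$, $-12$ and $-192$. We use Vinberg's description of hyperbolic polyhedra by their Gram matrices \cite{V2}.

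For $J_c$, the vectors $v_1,\dots,v_4$ are normal to the faces of a Coxeter tetrahedron in $\HH^3$ with reflection group $\Theta_c$. The vertex $\{1,2,3\}$ is ideal and the other three are finite.

For $h_0$, add the vector $v_5=-p$, which is orthogonal to $v_1,v_2,v_3$. As $\alpha_4(p)=4$, we have $h_0(v_5,v_5)=8$ and $h_0(v_4,v_5)=-8$, while $h_0(v_4,v_4)=4$. So faces $4$ and $5$ are ultraparallel, and the five vectors define a Coxeter polyhedron with reflection group $W$. It is a triangular prism of finite volume. Its vertex $\{1,2,4\}$ is ideal, and its vertices $\{1,3,4\}$, $\{2,3,4\}$, $\{1,2,5\}$, $\{1,3,5\}$, $\{2,3,5\}$ are finite.

In each case the numbers $2(v_i,v_j)/(v_i,v_i)$ are integers, so the reflection group preserves the lattice $\sum\Z v_i\subset\Q^4$. Having finite covolume, it has finite index in the orthogonal group of that lattice. Each form is isotropic, because there is an ideal vertex, and has determinant $-3$ modulo squares. Its orthogonal group is therefore commensurable with $\PSL(2,\OO_3)$ \cite[\S10.2]{MR}.

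The group $\Theta_1$ is the Coxeter group $[3,3^{[3]}]$, whose rotation subgroup is $\PSL(2,\OO_3)$ \cite{JW}. Riley \cite{Ri} showed that $\Gamma$ is a subgroup of index $12$ in the latter.
\end{proof}

\end{document}
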